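# Clique-width dichotomies for diamond-free and gem-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that (diamond, P₁+P₂+P₃)-free graphs, (diamond, P₁+P₅)-free graphs and (gem, P₂+P₃)-free graphs have bounded clique-width. This settles three of the five remaining cases for classes defined by two forbidden induced subgraphs. It completes the classification when one forbidden graph is the diamond or the gem.

## 1. Previous work and new results

The *diamond* is K₄ minus an edge. The *gem* is P₄ plus a dominating vertex. Every diamond-free graph is gem-free. All forbidden subgraphs are induced, and + denotes disjoint union.

Dabrowski, Huang and Paulusma [5] proved that (diamond, H)-free graphs have bounded clique-width for H = 3P₁+P₂, 2P₁+P₃ and P₂+P₃, and unbounded clique-width for H = P₂+P₄. Dabrowski, Dross and Paulusma [4] added the bounded case H = P₁+2P₂. They also proved boundedness for *triangle-free* graphs excluding P₁+P₂+P₃ or P₁+P₅. For the gem, Brandstädt, Le and Mosca [2, 3] proved boundedness for H = P₅ and H = P₁+P₄.

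After the work of Bonamy et al. [1], five cases remained open up to the standard equivalences [6, Open Problem 4.20]:

- (diamond, P₁+P₂+P₃) and (diamond, P₁+P₅);
- (gem, P₂+P₃);
- (K₃, P₁+S₁,₁,₃) and (K₃, S₁,₂,₃), where S denotes the subdivided claw with the indicated leg lengths.

We settle the first three.

**Theorem 1.** The following classes have bounded clique-width:

1. (diamond, P₁+P₂+P₃)-free graphs;
2. (diamond, P₁+P₅)-free graphs;
3. (gem, P₂+P₃)-free graphs.

The first class alone contains all three bounded classes of [5] and the (diamond, P₁+2P₂)-free graphs of [4].

**Corollary 2.** The (diamond, H)-free graphs have bounded clique-width if and only if H is an induced subgraph of P₁+P₂+P₃ or P₁+P₅. The (gem, H)-free graphs have bounded clique-width if and only if H is an induced subgraph of P₁+P₄, P₅ or P₂+P₃.

By [7, 9, 10], Colouring and Graph Isomorphism are therefore polynomial-time solvable on the three classes and their complements. These six Colouring cases were posed in [4]. We do not settle the two triangle-free cases, and we do not optimise constants.

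## 2. Preliminaries

A vertex *misses* its non-neighbours. A vertex outside a set S is *mixed* on S if it is neither complete nor anticomplete to S. Its *trace* on S is its neighbourhood in S. A *module* is a set on which no vertex is mixed, and two vertices forming a module are *twins*. An *anticomponent* is a component of the complement. A *cluster* is a vertex set inducing a P₃-free graph, that is, a disjoint union of cliques. We write induced linear forests as, for example, u + vw + xyz.

The *cut-rank* ρ(S) is the GF(2)-rank of the adjacency matrix between S and V∖S. The *rank-width* rw(G) is the minimum, over subcubic trees with leaf set V, of the largest cut-rank of a bipartition given by a tree edge. A class has bounded clique-width if and only if it has bounded rank-width [10]. We then call the class, and loosely its members, *bounded*.

Rank-width is monotone under induced subgraphs. Deleting a vertex changes it by at most 1. A *flip*, which complements the edges between two disjoint sets, changes it by at most 2.

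A *split* is a set S with ρ(S) ≤ 1 and |S|, |V∖S| ≥ 2. A graph of rank-width at least 2 has an induced subgraph of the same rank-width with no split (see [8]). In particular, it suffices to bound the blocks of a graph.

**Lemma 3.** Let ∅ = X₀ ⊆ X₁ ⊆ … ⊆ Xₘ = V with every ρ(Xᵢ) ≤ r. If every *piece* G[Xᵢ∖Xᵢ₋₁] has rank-width at most t, then rw(G) ≤ t+2r.

*Proof.* Attach optimal trees of the pieces, in order, along a path. Path edges give the cuts Xᵢ. For a subset of a piece, the cut-rank in G exceeds that in the piece by at most ρ(Xᵢ₋₁)+ρ(Xᵢ). ∎

We use the boundedness of the following classes.

- **(K1)** (diamond, P₂+P₃)-free graphs [5].
- **(K2)** (gem, P₅)-free graphs [2].
- **(K3)** (K₃, P₁+P₂+P₃)-free graphs and (K₃, P₁+P₅)-free graphs [4].
- **(K4)** For fixed k, (diamond, 2P₂+P₄)-free graphs covered by k cliques [5, Section 3]. Since 2P₂+P₄ has four independent vertices, this includes all diamond-free graphs covered by three cliques.

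## 3. Diamond-free graphs

Fix F ∈ {P₅, P₂+P₃}, and let 𝒟 be the class of (diamond, P₁+F)-free graphs. In these graphs every induced F is dominating. The F-free members of 𝒟 are bounded by (K1) and (K2).

In a diamond-free graph every neighbourhood is a cluster. Also, a vertex outside a maximal clique has at most one neighbour in it.

### 3.1 Large cliques

**Lemma 4.** The graphs in 𝒟 with clique number at least 6 are bounded.

*Proof.* Let K be a maximal clique with |K| ≥ 6, and put R = V∖K. The *colour* c(v) of v ∈ R is its neighbour in K, or 0 if it has none. Five vertices of R cannot dominate K, so G[R] is F-free and bounded.

Deleting the vertices of K that occur as colours separates K from R. So we are done if boundedly many colours occur. Otherwise Ramsey's theorem gives a set I ⊆ R of eight vertices with distinct nonzero colours that is independent or a clique.

*Case 1: I is independent.* An edge uv of G[R] with c(u) ≠ c(v) is anticomplete to at most three vertices of I. Otherwise choose two such vertices w, x with colours outside {c(u), c(v)}. Assume c(u) ≠ 0, and choose k ∈ K adjacent to none of u, v, w, x. Then x + v u c(u) c(w) w and x + uv + w c(w) k are induced, and one of them is P₁+F.

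Call v ∈ R *heavy* if it has two neighbours in I, and *light* otherwise. By the previous paragraph, a heavy vertex misses at most three vertices of I, and adjacent light vertices have equal colours. Two heavy vertices have two common neighbours in I, so they are non-adjacent.

Suppose a heavy h misses a light u. Choose w, w′ ∈ I adjacent to h but not to u, with colours outside {c(h), c(u)}. Choose k, k′ ∈ K adjacent to none of h, u, w, w′. Then u + k c(w) w h w′ and u + kk′ + whw′ are induced, a contradiction.

Now flip between the heavy and the light vertices. Afterwards each component of R has a single colour. So every block lies in K, or in R plus one vertex, and G is bounded.

*Case 2: I is a clique.* Extend I to a maximal clique Q. It is disjoint from K, and the edges between K and Q form a matching of size at least 8. Put R′ = R∖Q.

Suppose u, x ∈ R′ are non-adjacent, with 0 ≠ c(u) ≠ c(x). Choose three matching edges kq, k′q′, k″q″ anticomplete to {u, x}. Then x + u c(u) k q q′ and x + q′q″ + u c(u) k are induced, a contradiction. So vertices of R′ with different colours are adjacent.

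If R′ has at least three colours, diamond-freeness makes it a clique, and (K4) applies. The same holds with K and Q exchanged. Otherwise at most four vertices of K∪Q have neighbours in R′. Delete them, and note that G[R′] and G[K∪Q] are bounded. ∎

### 3.2 No long circular sequence

A *circular sequence* of length n consists of disjoint triangles Tᵢ = {aᵢ, bᵢ, cᵢ}, 1 ≤ i ≤ n, such that for i < j the edges between Tᵢ and Tⱼ are exactly aᵢbⱼ, bᵢcⱼ and cᵢaⱼ.

**Lemma 5.** For each n, the graphs in 𝒟 with no circular sequence of length n are bounded.

*Proof.* By Lemma 4 we may assume that the clique number ω is at most 5. We use induction on ω. The case ω ≤ 2 is (K3), so let ω ≥ 3.

First suppose that G has 11 disjoint, pairwise anticomplete triangles {aᵢ, bᵢ, cᵢ}. Delete the at most 22 vertices complete to one of them. Every other vertex v outside them has at most one neighbour in each. If v had neighbours in three of them, say a₁, a₂, a₃, then b₃ + b₁a₁va₂b₂ and b₃ + b₂c₂ + va₁b₁ would be induced. So no five remaining vertices dominate all 11 triangles. The remaining graph is thus F-free and bounded. Assume from now on that no such 11 triangles exist.

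Take a maximal family 𝒦 of disjoint ω-cliques, and label the vertices of each by the same ω letters. Call two members *clones* if equally labelled vertices have the same neighbours outside the two cliques. Let 𝒦₀ ⊆ 𝒦 be a maximal subfamily with no two clones. We claim that |𝒦₀| is bounded.

Otherwise Ramsey's theorem gives a sequence of max(n,16) members of 𝒦₀ in which, for letters x, y and i < j, the adjacency of xᵢ and yⱼ depends only on (x,y). Write x→y if they are adjacent. There is no loop x→x, since ω ≤ 5. All in-degrees and out-degrees are at most 1, since the cliques are maximal.

Consider the relation on any three letters. By our assumptions it is neither empty nor a directed triangle. Up to renaming, three possibilities remain.

- Only a→b. Then a₄ + c₁a₁b₃a₂c₂ and c₂ + b₁c₁ + c₃a₃b₄ are induced.
- Only a→b and b→c. Then a₄ + c₁a₁b₃a₂c₂ and a₄ + a₃b₃ + c₁b₁c₂ are induced.
- Only a→b and b→a. Then c₄ + c₁a₁b₂a₃c₃ is induced.

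Hence F = P₂+P₃, every triple is of the last kind, and → is symmetric.

Fix such a triple, and put A = {aᵢ}, B = {bᵢ}, C = {cᵢ}. Let Y be the set of vertices with at least four neighbours in C. Since |C| ≥ 16, the graph G−Y is F-free. Let v be a vertex outside the sequence. It has at most one neighbour in each clique.

- Let v ∈ Y, say adjacent to c₁, …, c₄. If v missed some cⱼ, then cⱼ + vc₁ + a₂b₃a₄ would be induced. So v is complete to C and anticomplete to A∪B.
- Let v ∉ Y. If v were adjacent to some cᵢ, choose cⱼ missed by v. Excluding aⱼcⱼ + vcᵢaᵢ and bⱼcⱼ + vcᵢbᵢ forces v to be adjacent to both aⱼ and bⱼ, which is impossible. So v is anticomplete to C. Excluding aⱼcⱼ + vaᵢcᵢ now shows that v is not mixed on A. Likewise it is not mixed on B.

Thus any two cliques of the sequence are clones. This contradiction proves the claim.

Let V₀ be the union of 𝒦₀, and let X be any union of cliques from 𝒦∖𝒦₀. Each vertex of X has the same neighbours outside X∪V₀ as some vertex of V₀. So X has cut-rank at most |V₀| in G−V₀. Apply Lemma 3 to G−V₀, taking these cliques as pieces, followed by the rest of the graph. The last piece has clique number less than ω and is bounded by induction. ∎

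### 3.3 A cut at a triangle

Tripartite graphs with no triangle and no independent transversal were decomposed in [4]. The next lemma handles a related situation in which triangles occur.

Let J be a diamond-free graph partitioned into independent sets A, B, C. Assume that no independent set meets all three classes, and that the union of any two classes is (P₂+P₃)-free. Let T = {x,y,z} be a triangle with x ∈ A, y ∈ B and z ∈ C. Write u* for the vertex of T in the class of u.

A vertex outside T has at most one neighbour in T. Call it *left* if it lies in A∩N(y), B∩N(z) or C∩N(x). Call it *free* if it has no neighbour in T, and *right* otherwise.

**Lemma 6.** There is a set X ⊆ V(J)∖T of cut-rank at most 9 that contains every left vertex, such that every other u ∈ X has the same neighbours outside T as u*, with at most two exceptions.

*Proof.* Call an edge uv of J−T *special* if u misses v* and v misses u*. The special edges between two classes form a matching, because two sharing an end would form P₂+P₃ with an edge of T.

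If uv and vw are special, then u and w both miss v*, so they are adjacent. A path of three special edges would therefore give a diamond. So the components formed by special edges have at most three vertices. Call these components, including singletons, *cells*. Let X be the union of the cells containing a left vertex.

*Claim.* If u is free, or is a right vertex of X, then u and u* have the same neighbours outside T and the cell of u.

By cyclic symmetry let u ∈ A. Suppose u is free. A vertex v ∈ B∖T adjacent to x misses z, so it is adjacent to u. If v misses x and is adjacent to u, then uv is special. The argument for C is the same.

Suppose u ∈ X is right, so u is adjacent to z and misses y. It has exactly one special edge uv, and v ∈ B. Either v is left, and we put w = z, or the cell is {u,v,w} with w ∈ C left. In both cases uvw is a triangle and w is adjacent to x.

- Let v′ ∈ B∖{y,v}. If v′ is adjacent to x, then it is adjacent to u, as otherwise uv + v′xy is induced. If v′ misses x, then it misses u, as otherwise uv′ is special.
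- Let w′ ∈ C∖T. If w′ is adjacent to x, then it misses y, so it is adjacent to u. If w′ misses x, then w′ ≠ w and w′ is adjacent to v. It then misses u, as otherwise {u,v,w,w′} is a diamond.

This proves the claim.

Consider the matrix between X and V(J)∖(X∪T). By the claim, non-left vertices give at most three distinct rows. Now let u ∈ A be left. It is adjacent to a free column v exactly when v* = y. It is adjacent to every right column in B, since both miss z. It misses every right column in C, since such an edge would be special. So the left vertices also give at most three distinct rows. Restoring the three columns of T gives rank at most 9. ∎

### 3.4 Proof of Theorem 1(1) and (2)

Let G ∈ 𝒟, and let Γ be the vertex set of a longest circular sequence, of length n. By Lemma 5 we may assume n ≥ 10⁵.

Identify aᵢ, bᵢ, cᵢ with i, n+i, 2n+i in ℤ₃ₙ. Two vertices of Γ are adjacent exactly when their cyclic distance d is at least n. Rotations and reflections are automorphisms of G[Γ].

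**Step 1.** *Each vertex u of G has a position p(u) ∈ ℤ₃ₙ such that, for j ∈ Γ, u is adjacent to j if d(p(u),j) ≥ n+20, and non-adjacent to j if d(p(u),j) ≤ n−20.*

For u ∈ Γ take p(u) = u. Otherwise let N be the trace of u on Γ, which is a cluster.

Consider an edge {0,δ} of Γ with n ≤ δ ≤ 3n/2. The vertices of Γ anticomplete to it form the intervals (δ−n, n) and (2n, δ+n). These are independent and complete to each other. Hence, if N has a component with an edge, the rest of N is independent or a single edge. Since Γ has no K₄, deleting at most four vertices makes N independent.

An independent subset of Γ containing 0 lies in (−n,n), and its extreme elements differ by less than n. After rotation, therefore, N ⊆ [1,n] ∪ E with |E| ≤ 4.

Suppose that u misses some w ∈ [12, n−11]. By reflection assume w ≤ (n+1)/2. Choose, outside E, distinct vertices

e ∈ [−4,0], g ∈ [n+w−5, n+w−1], h ∈ [2n−8, 2n−4], g′, g″ ∈ [2n+1, 2n+6].

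Then u + g e h w g′ and u + eg + g′wg″ are induced, a contradiction. So N contains [12, n−11].

Each vertex of [n+13, 3n−12] has two neighbours in this independent interval, so it is not in N. Thus p(u) = 2n works.

**Step 2.** *Suppose p(u) = 0, p(v) = δ ∈ [0.95n, 1.5n], and p(w) is within 0.05n of (3n+δ)/2. Then {u,v,w} is not independent.*

Put t = ⌊n/10⌋, and take the following vertices of Γ:

g = 2n−t, h = δ+t, g′ = δ+n+t, g″ = g′+1.

By Step 1, among these four, u is adjacent exactly to g and h, v is adjacent exactly to g′ and g″, and w to none. Also g misses h, g′ and g″, while h is adjacent to g′. If {u,v,w} were independent, then w + g u h g′ v and w + ug + g′vg″ would be induced.

**Step 3.** *Vertices u, v are adjacent if d(p(u),p(v)) ≥ n+50, and non-adjacent if d(p(u),p(v)) ≤ n−50.*

In the first case take w ∈ Γ nearest the midpoint of the longer arc between their positions. It misses both by Step 1, so Step 2 applies. In the second case Step 1 gives two consecutive, hence non-adjacent, common neighbours in Γ.

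**Step 4: local cuts.** The *level* of u is p(u) mod n. Fix i, and let A, B, C consist of the vertices with positions within 300 of i, i+n, i+2n respectively. These sets are independent by Step 3. No independent set meets all three, by Step 2.

The vertex w = i+⌊n/2⌋ is anticomplete to A∪B. So A∪B is (P₂+P₃)-free when F = P₂+P₃. The vertex i+⌊5n/4⌋ is complete to A and anticomplete to B∪{w}, and it would extend an induced 2P₂ in A∪B to a P₅. So A∪B is (P₂+P₃)-free when F = P₅ as well. The other two pairs are symmetric.

Apply Lemma 6 to the *window* J(i) = A∪B∪C and the triangle {i, i+n, i+2n}, obtaining a set X(i).

- Vertices with levels in [i−300, i−100] are left, so they lie in X(i).
- A vertex u with level in [i+100, i+300] is not left, and it misses at least 50 neighbours of u* in the window outside the triangle. So u ∉ X(i).

**Step 5: global cuts.** Choose 0 = i₀ < i₁ < … < iₘ = n with gaps between 1000 and 2000. For 0 < t < m put

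Yₜ = (J(0)∖X(0)) ∪ {vertices with level in (300, iₜ−300)} ∪ X(iₜ).

These sets increase with t. Divide each side of the cut Yₜ into three parts: the vertices in J(0), those in J(iₜ), and the rest. This divides the cut matrix into nine blocks. The two blocks lying within a single window have rank at most 9.

For u ∈ Yₜ and v ∉ Yₜ write p(u) = ℓ+αn and p(v) = ℓ′+βn, where

−100 < ℓ < iₜ+100, iₜ−100 < ℓ′ < n+100, α, β ∈ ℤ₃.

In the other seven blocks we have 50 ≤ ℓ′−ℓ ≤ n−50. By Step 3, u and v are then adjacent exactly when β−α = 1. So these blocks have rank at most 3, and ρ(Yₜ) ≤ 39.

**Step 6: the pieces.** Each piece of the chain ∅ ⊆ Y₁ ⊆ … ⊆ Yₘ₋₁ ⊆ V occupies at most 2200 consecutive levels. Fix a piece, and rotate so that its levels lie in [51,2250]. Its vertices fall by position into three independent sets A, B, C.

Suppose the piece has a circular sequence of length 2²³⁰⁰. Any two of its triangles are joined by a perfect matching with no edge inside a class. Direct T to T′ if this matching joins the A-, B- and C-vertices of T to the B-, C- and A-vertices of T′ respectively. This defines a tournament, which has a transitive subtournament on 2300 triangles.

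By Step 3, these 2300 triangles followed by T₂₃₀₀, …, Tₙ form a circular sequence of length n+1. This contradicts the choice of Γ. Hence every piece is bounded by Lemma 5, and Lemma 3 completes the proof. ∎

## 4. Gem-free graphs

Let 𝒢 be the class of (gem, P₂+P₃)-free graphs. In these graphs a set anticomplete to an edge is a cluster, and a set anticomplete to an induced P₃ is independent. Neighbourhoods are P₄-free, which has two consequences.

**(G1)** *Let U have connected complement and be complete to a connected set X. A vertex w mixed on U is not mixed on X.*

Otherwise there are non-adjacent u, v ∈ U and adjacent x, y ∈ X such that w is adjacent to u and x only. Then wuyv is a P₄ in N(x).

**(G2)** *Let x be complete to a clique K, and let p, q miss x. If their traces on K are distinct and intersect, then p misses q and the traces are nested.*

Let k lie in both traces. If p and q are adjacent and k′ ∈ K is adjacent to p only, then xk′pq is a P₄ in N(k). If they are non-adjacent with incomparable traces, then N(k) contains a P₄ of the form pk′k″q.

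### 4.1 Two clusters

**Lemma 7.** For fixed t, the graphs in 𝒢 with clique number at most t whose vertex set is partitioned into two clusters P, Q are bounded.

*Proof.* We bound rw(G) in terms of t and the rank-width of some G[P₀∪S], where P₀ ⊆ P and S is independent. Applying this reduction twice, the second time with S in the role of P, leaves a bipartite graph. That graph is bounded by (K1).

If Q has fewer than ten nontrivial components, delete them. Otherwise move vertices from P to Q until Q is a maximal cluster. We may assume P ≠ ∅.

Each p ∈ P forms an induced P₃ with two vertices of Q. So p misses at most one vertex of each component avoiding this P₃. In particular p has neighbours in three components, and so every component is avoided by some induced P₃ centred at p. Hence the set m(p) of vertices of Q missed by p has at most one vertex in each component.

(a) *If p, p′ ∈ P are non-adjacent and m(p), m(p′) are incomparable, then p and p′ differ on at most two components of Q.*

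Otherwise there are three vertices in distinct components, one adjacent only to one of p, p′, and two adjacent only to the other. This gives P₂+P₃.

Choose p₀ with m(p₀) inclusion-maximal, and delete its component of P. Call p *high* if m(p) ⊄ m(p₀). By (a), a high vertex differs from p₀ on at most two components.

If some high p₁ differs from p₀ on exactly two components, delete these and the component of P containing p₁. Every remaining high vertex differs from p₀ on one of the two deleted components, since otherwise it would violate (a) with p₁. In the remaining graph we therefore have:

(b) *If p misses a vertex of D∖m(p₀), where D is a component of Q, then p agrees with p₀ on Q∖D.*

When this happens and D is nontrivial, say that p is *tied* to D.

Each vertex is tied to at most one component. So any two vertices of P have common neighbours in at least six nontrivial components. Consequently:

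(c) *Adjacent p, p′ ∈ P with a common neighbour c in a component D agree on D.*

Indeed, if d ∈ D were adjacent to p only, take a common neighbour c′ in another component. Then dcp′c′ is a P₄ in N(p).

A *conflict* is a triple (p,p′,D) with p, p′ adjacent in P, where p is tied to D and p′ is not. By (c), in a conflict D = {l,r} with r ∈ m(p₀), where p is adjacent only to r and p′ only to l.

If there is a conflict (p,p′,D), delete D, the component of P containing p, and the component to which p′ is tied, if any. Suppose another conflict (q,q′,{l′,r′}) remains. By (b), q misses r and p misses r′. Both p and p′ are adjacent to l′, so p′ misses r′ by (c). Then qr′ + p′pr is induced, a contradiction. So no conflict remains.

Let P₁ consist of the vertices tied to a remaining component, and let P₀ be the rest of P. Let S contain one vertex from each remaining component of Q, chosen in m(p₀) whenever possible. Flip between P₀ and Q∖S, and between P₁ and Q∖m(p₀).

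Afterwards each component D, together with the vertices tied to it, is joined to the rest of the graph only through its vertex in S. This set becomes a cluster on deleting the at most t vertices of D. Every block lies in such a set or in G[P₀∪S], which proves the reduction. ∎

### 4.2 Proof of Theorem 1(3)

Let G ∈ 𝒢. We may assume that rw(G) ≥ 2 and that G has no split. Thus G has no twins and has minimum degree at least 2. By (K1) we may assume that G contains a diamond.

Extend the diamond to a maximal vertex set M having at least three anticomponents M₁, …, Mₖ, called *parts*. A part is *big* if it has at least two vertices. At least one part, say M₁, is big. The graph G[M] is P₄-free, since a P₄ would lie in one part and give a gem.

By maximality, no vertex outside M is complete to two parts. By (G1), each such vertex therefore has neighbours in at most one part. Let Aᵢ be the set of vertices outside M with a neighbour in Mᵢ, and let Z be the set of those with no neighbour in M.

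**Claim 1.** Each Aᵢ∪Z is a cluster. If Mᵢ is big, then:

- Aⱼ∪Z is independent for j ≠ i;
- if k ≥ 4, then V∖(M∪Aᵢ) is independent;
- a vertex w mixed on Mᵢ has at most one neighbour in each Aⱼ with j ≠ i, and its non-neighbours in the union of these sets Aⱼ form a cluster.

*Proof.* The set Aᵢ∪Z is anticomplete to an edge between two other parts. For the independence statements, use a P₃ with its ends in Mᵢ and its centre in a part anticomplete to the supposed edge.

For the last statement, let u, v ∈ Mᵢ be a neighbour and a non-neighbour of w. The set Aⱼ∪{w} is anticomplete to an edge from v to a third part. The stated non-neighbours are anticomplete to wu. ∎

Define *nodes* recursively. Big parts are nodes. If C is a component of a node, then each anticomponent of C with at least two vertices is a node.

A P₄-free graph on at least two vertices is disconnected or has disconnected complement. So every node is disconnected. Nodes and their components are modules of G[M].

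For a node U ⊆ Mᵢ, let X(U) be the set of vertices of M complete to U. It contains M∖Mᵢ and is connected. Let W(U) ⊆ Aᵢ be the set of vertices mixed on U. It is nonempty because U is not a split, and it is anticomplete to X(U) by (G1).

A *link* of U is an edge wo with w ∈ W(U) and o ∉ U∪Aᵢ. Then o is anticomplete to U. If U is an anticomponent of a component C of a larger node, then o is anticomplete to C. In all cases o misses some vertex of X(U).

Call U *tame* if no vertex of W(U) has a neighbour in Aᵢ. A tame node has a link, since otherwise U∪W(U) is a split.

**Claim 2.** If wo is a link of U, then w misses exactly one vertex of U.

*Proof.* Choose y ∈ X(U) missed by o. The set {y}∪(U∖N(w)) is anticomplete to wo, so U∖N(w) is a clique. Take s in a component of U avoiding this clique. The induced path ows is anticomplete to the clique, which therefore has only one vertex. ∎

**Claim 3.** After renumbering, one of the following holds.

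- **(I)** M₁ is the only big part, and k ≤ 4.
- **(II)** M₁ and M₂ are the only big parts, k = 3, Z = ∅, and every Aᵢ is independent.

*Proof.* Suppose M₁ and M₂ are big. By Claim 1, every Aᵢ∪Z is independent. So Z = ∅, and all nodes are tame.

Take a link wo of M₁, with o ∈ Aⱼ. The vertex of M₁ missed by w, together with the parts other than M₁ and Mⱼ, is anticomplete to wo. So none of those parts is big, and j = 2. If k ≥ 4, then Claim 1 shows that every vertex of A₃∪A₄ has degree 1. These sets are thus empty, and the vertices of M₃ and M₄ are twins. Hence k = 3.

Suppose instead that Mⱼ = {xⱼ} for all j ≥ 2, and that k ≥ 5. As there are no twins, we may assume that there are a₂ ∈ A₂ and a₃ ∈ A₃. By Claim 1 and the minimum degree, a₂ has a neighbour r ∈ A₁. Then a₂r + a₃x₃x₄ or x₄x₅ + a₂ra₃ is induced, a contradiction. ∎

**Claim 4.** Every edge inside Aᵢ has an end missing at most one vertex of Mᵢ. Every component of Aᵢ∪Z has at most six vertices.

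*Proof.* Only case (I) with i = 1 needs proof. Write Mⱼ = {xⱼ} for j ≥ 2, and put O = A₂∪…∪Aₖ. This set is nonempty, since x₂ and x₃ are not twins.

Each o ∈ O forms an induced P₃ with two of the xⱼ. So it misses at most one vertex of each component D of A₁∪Z. A neighbour of o in D lies in A₁, and it misses at most one vertex of M₁ by Claim 2. This proves the first statement.

Suppose |D| ≥ 7. Two vertices of the same Aⱼ, j ≥ 2, cannot miss different vertices of D, as this gives a P₄ in the neighbourhood of a third vertex of D. So at least four vertices of D are complete to O. As there are no twins, three of them, d₁, d₂, d₃, miss distinct vertices v₁, v₂, v₃ of M₁ respectively.

If two of the vᵢ, say v₁ and v₂, are non-adjacent, then v₁d₂d₁v₂ is a P₄ in N(d₃). Otherwise x₂v₂d₁d₂ is a P₄ in N(v₃). ∎

**Claim 5.** Let B ⊆ Mᵢ be a clique and a module of G[M]. Suppose B is anticomplete to an edge ws, where w has no neighbour in Aᵢ. Then |B| ≤ 2.

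*Proof.* A vertex p mixed on B lies in Aᵢ, so it misses w. It forms an induced P₃ with two vertices of B, so it is adjacent to s. Now psw is an induced P₃, so p misses exactly one vertex of B. If |B| ≥ 3, then by (G2) all such p miss the same vertex. Two other vertices of B are then twins. ∎

**Claim 6.** Let C be a component of a node in Mᵢ. If C is a clique, then |C| ≤ 3. Otherwise C consists of a node U and a clique B complete to U, with 1 ≤ |B| ≤ 2. In that case U is tame unless |X(U)∩Mᵢ| = 1.

*Proof.* Suppose C is a clique with |C| ≥ 4. By (G2), any two traces on C of vertices of Aᵢ are disjoint or nested. Let T be minimal among C and those traces having at least two elements. Some w ∈ Aᵢ is mixed on T. By minimality, its trace is {c} for some c ∈ T.

If w had a neighbour in Aᵢ, that neighbour would have trace C∖{c}, by Claim 4 and (G2). Then T ≠ C, and T and C∖{c} would intersect without being nested. So w has no neighbour in Aᵢ.

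Take a neighbour s ≠ c of w. Since w is mixed on the node containing C as a component, s is not a vertex of M complete to that node. So s is anticomplete to C. Claim 5, applied to C∖{c} and ws, gives a contradiction.

Now suppose C is not a clique. Choose an anticomponent U of C with at least two vertices, and put B = C∖U ≠ ∅. Every vertex of W(U) misses at least two vertices of Mᵢ.

Suppose some w ∈ W(U) has a neighbour r ∈ Aᵢ. By Claim 4, r misses at most one vertex of Mᵢ, so r is complete to U. Choose non-adjacent u, v ∈ U with w adjacent only to u. If r had a neighbour y ∈ X(U), then wuyv would be a P₄ in N(r). Hence X(U)∩Mᵢ, which contains B, is a single vertex.

Otherwise U is tame and has a link wo. The set B, together with the vertex of U missed by w, is anticomplete to wo. So B is a clique, and |B| ≤ 2 by Claim 5. ∎

If a node has a non-clique component, then its other components are singletons. By Claim 6, the nodes in a big part Mᵢ therefore form a chain

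Mᵢ = U₁ ⊃ U₂ ⊃ … ⊃ Uₘ.

For j < m, the node Uⱼ consists of the component Uⱼ₊₁∪Bⱼ and isolated vertices, where 1 ≤ |Bⱼ| ≤ 2. Deleting all the Bⱼ from Mᵢ leaves a cluster Mᵢ° whose components have at most three vertices. The node Uⱼ is tame for j ≥ 3 in case (I), and for every j in case (II).

**Claim 7.** For these values of j there are sets Sⱼ ⊆ Mᵢ∪Aᵢ with Sⱼ∩M = Uⱼ, Sⱼ₊₁ ⊆ Sⱼ and ρ(Sⱼ) ≤ 4.

*Proof.* Put U = Uⱼ. Take a link w₀o₀, and let v₀ be the vertex of U missed by w₀. Define

Sⱼ = U ∪ {w ∈ W(U) : the trace of w on U is not U∖{v₀}}.

Vertices of W(Uⱼ₊₁) are mixed on U and miss at least two of its vertices. So the sets are nested. Vertices outside Sⱼ have trace ∅, U or U∖{v₀} on U. So the rows of U contribute rank at most 2.

Any other edge wo leaving Sⱼ is a link, and w misses a vertex v ≠ v₀ of U. Choose y ∈ X(U) missed by o. Excluding wo + w₀vy forces o to be adjacent to w₀.

It remains to see that w₀ has at most two neighbours outside U. For j = 1 we are in case (II), and this follows from Claim 1. For j ≥ 2 these neighbours are anticomplete to U∪Bⱼ₋₁, which contains an induced P₃. So they are independent. Two of them would form with w₀ a P₃ anticomplete to an edge v₀b, where b ∈ Bⱼ₋₁. ∎

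We finish by applying Lemma 3.

*Case (I).* Use the chain ∅ ⊆ Sₘ ⊆ … ⊆ S₃ ⊆ V, or just ∅ ⊆ V if m ≤ 2. Each piece meets at most two of the sets Bⱼ.

Fix w ∈ W(M₁), and put O = A₂∪…∪Aₖ. From each piece delete the vertices in the sets Bⱼ, in M∖M₁ and in O∩N(w). This removes at most ten vertices. What remains is covered by the two clusters

M₁° ∪ (O∖N(w)) and A₁∪Z.

Their components have at most three and six vertices respectively, so Lemma 7 applies.

*Case (II).* Let Sⱼ and S′ⱼ be the sets for M₁ and M₂. Use the chain

∅ ⊆ … ⊆ S₂ ⊆ S₁ ⊆ V∖S′₁ ⊆ V∖S′₂ ⊆ … ⊆ V.

After deleting at most two vertices, each piece other than V∖(S₁∪S′₁) lies in Mᵢ°∪Aᵢ for some i ∈ {1,2}. It is bounded by Lemma 7.

The remaining piece lies in A₁∪A₂∪A₃∪M₃. Delete the vertex of M₃. By Claim 1, deleting at most four more vertices makes both A₁∪A₃ and A₂∪A₃ clusters. Since each Aᵢ is independent, a remaining diamond would have two vertices in one Aᵢ and one in each of the others. It would then contain an induced P₃ inside one of these two clusters. So the remainder is diamond-free, and (K1) applies.

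In both cases all pieces are bounded, and hence so is G. ∎

## 5. Proof of Corollary 2

Boundedness follows from Theorem 1 and [2, 3].

For the converse we use the known unbounded cases, collected in [6]. The (diamond, H)-free graphs have unbounded clique-width if H has a cycle or contains one of the following as an induced subgraph:

K₁,₃, 5P₁, P₆, P₂+P₄, 2P₁+P₄, 2P₁+2P₂, 3P₂, 2P₃.

Suppose H is none of these kinds. Then H is a linear forest.

- If H has a component on at least four vertices, then it is an induced subgraph of P₁+P₅.
- Otherwise H has at most two nontrivial components, at most one of which is P₃. If it has two, then it has at most one isolated vertex. If it has at most one, then it is an induced subgraph of 2P₁+P₃ or 3P₁+P₂. In both cases H is an induced subgraph of P₁+P₂+P₃.

The (gem, H)-free graphs have unbounded clique-width in all the unbounded cases above, and also when H contains an induced 4P₁ or P₁+2P₂ [1, 6]. Every induced subgraph of P₁+P₅ or P₁+P₂+P₃ avoiding these two graphs is an induced subgraph of P₁+P₄, P₅ or P₂+P₃. ∎
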